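\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\EH}{EH}
\DeclareMathOperator{\GEH}{GEH}
\DeclareMathOperator{\DHL}{DHL}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\title{The enlarged simplex at full level, and the limit of non-negative sieves for bounded gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

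\begin{document}
\maketitle

\begin{abstract}
Write $H_m=\liminf_{n\to\infty}(p_{n+m}-p_n)$, where $p_n$ is the $n$th prime. The Polymath8 project showed that the generalized Elliott--Halberstam conjecture implies $H_2\le 252$, and that the Elliott--Halberstam conjecture implies $H_m\ll me^{2m}$. The first bound comes from a Selberg sieve on a $k$-dimensional simplex enlarged by a factor $1+\eps$, where $\eps$ could not exceed $1/(k-1)$.

We remove this restriction on $\eps$. Together with published numerical work, this shows that the generalized conjecture implies $H_2\le 246$ and $H_4\le 31140$. We then prove that the exponent $2$ in the bound for $H_m$ cannot be lowered by replacing the Selberg sieve with another non-negative divisor sum. Among all such weights of level $x^\vartheta$, the largest mean number of primes in a $k$-tuple, computed from the main terms, is $(\frac{\vartheta}{2}+o(1))\log k$. Thus the Maynard--Tao weights are asymptotically optimal.
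\end{abstract}

\section{Introduction}

Let $p_n$ be the $n$th prime, and for $m\ge1$ put
\[
H_m:=\liminf_{n\to\infty}(p_{n+m}-p_n).
\]
A tuple of integers $h_1<\dots<h_k$ is \emph{admissible} if it misses a residue class modulo every prime, and $H(k)$ is the least diameter of such a tuple. The prime tuples conjecture predicts that $H_m=H(m+1)$, which has order $m\log m$.

Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{gpy} proved that $H_1$ is finite under the Elliott--Halberstam conjecture $\EH[\vartheta]$, and Zhang \cite{zhang} proved it unconditionally. Maynard \cite{maynard}, and independently Tao, introduced a multidimensional Selberg sieve which shows that every $H_m$ is finite. The Polymath8 project \cite{pm} refined this sieve and obtained $H_1\le246$. It also obtained the following conditional bounds, some of which need the generalized conjecture $\GEH[\vartheta]$ recalled in Section~\ref{dist-sec}.

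\begin{theorem}[Polymath's theorem, {\cite[Theorem 1.4]{pm}}]\label{pm-thm}
If $\EH[\vartheta]$ holds for every $0<\vartheta<1$, then
\begin{itemize}
\item[(a)] $H_2\le270$ and $H_4\le474\,266$;
\item[(b)] $H_m\ll me^{2m}$.
\end{itemize}
If $\GEH[\vartheta]$ holds for every $0<\vartheta<1$, then
\begin{itemize}
\item[(c)] $H_1\le6$ and $H_2\le252$.
\end{itemize}
\end{theorem}

Later work has concentrated on the unconditional problem. Baker and Irving \cite{bi} proved $H_m\ll e^{3.815m}$, and Stadlmann \cite{st1} lowered the exponent to $3.8075$. In 2026 Stadlmann \cite{st2} obtained $H_1\le240$; smaller values are claimed in \cite{sy} and in further preprints listed in \cite{lew}. Roeling \cite{roe} and Lewulis \cite{lew} sharpened the numerical analysis of the sieve in high dimension, and \cite{lew} reports the subsequent unconditional bound $H_2\le20\,370$. As far as we know, the conditional bounds for $H_2$ in Theorem~\ref{pm-thm} have not been improved.

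Our first result is the following.

\begin{theorem}\label{main}
Suppose that $\GEH[\vartheta]$ holds for every $0<\vartheta<1$. Then
\begin{itemize}
\item[(i)] $H_2\le246$;
\item[(ii)] $H_4\le31\,140$;
\item[(iii)] $H_6\le2\,560\,022$;
\item[(iv)] $H_8\le193\,672\,056$;
\item[(v)] $H_{10}\le13\,659\,045\,840$.
\end{itemize}
\end{theorem}

No new computation is involved. The numerical input for (i) is from \cite{pm}, and that for (ii)--(v) is from \cite{lew}. Most of the distance between (ii) and Theorem~\ref{pm-thm}(a) is due to the recent numerical work. Our contribution is to show that the ``epsilon enlargement'' of \cite{pm} can be used with \emph{every} $\eps$ when $\vartheta$ is close to $1$ (Theorem~\ref{enlarged}). In each of the five cases, $\eps$ lies outside the range allowed in \cite{pm}.

One would much rather lower the exponent in Theorem~\ref{pm-thm}(b), ideally to $o(1)$. The Selberg sieves of \cite{maynard,pm} cannot do this, by \cite[Corollary 6.4, Proposition 6.5]{pm}. Those results rely on the weight being the square of a divisor sum, and \cite[\S9]{pm} leaves open whether a very different sieve could do better. A non-negative divisor sum need not be a sum of squares of divisor sums of half the level, so one might hope to gain at least a factor of $2$. Our second result shows that nothing can be gained at leading order.

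Let $x$ be large, and put
\[
w:=\log\log\log x,\qquad W:=\prod_{p\le w}p,\qquad P:=\prod_{w<p\le x}p,\qquad B:=\frac{\phi(W)}{W}\log x .
\]

\begin{definition}[Sieve weights]\label{weight-def}
Fix an admissible tuple $(h_1,\dots,h_k)$ and $0<\vartheta\le1$. A \emph{sieve weight of level $x^\vartheta$} is a non-zero function $\nu\colon\Z\to[0,\infty)$ of the form
\[
\nu(n)=\sum_{d_1,\dots,d_k}\lambda_{d_1,\dots,d_k}\prod_{i=1}^k\one_{d_i\mid n+h_i}.
\]
Here the coefficients are arbitrary real numbers, and the sum is over tuples with $d_1\cdots d_k\mid P$, $d_1\cdots d_k\le x^2$ and
\begin{equation}\label{level}
\prod_{i\ne i_0}d_i\le x^\vartheta
\end{equation}
for some index $i_0$, which may depend on the tuple. We define
\[
\rho(\nu):=\frac1B\,\Biggl(\sum_{i=1}^k\ \sum_{\substack{d_1,\dots,d_k\\ d_i=1}}\frac{\lambda_{d_1,\dots,d_k}}{\phi(d_1\cdots d_k)}\Biggr)\Bigg/\Biggl(\sum_{d_1,\dots,d_k}\frac{\lambda_{d_1,\dots,d_k}}{d_1\cdots d_k}\Biggr).
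\]
\end{definition}

The usual requirement is $d_1\cdots d_k\le x^\vartheta$. The weaker condition \eqref{level} also admits the weights that are used with $\GEH[\vartheta]$, both in \cite{pm} and here. The number $\rho(\nu)$ is the $\nu$-weighted mean number of primes among $n+h_1,\dots,n+h_k$, for $n\in[x,2x]$ in a suitable class modulo $W$, when every sum over a progression is replaced by its main term. The method of Goldston, Pintz and Y{\i}ld{\i}r{\i}m needs $\rho(\nu)>m$ in order to find $m+1$ primes.

\begin{theorem}[Optimality of the exponent]\label{barrier}
Fix $0<\vartheta\le1$. As $k\to\infty$, uniformly over admissible $k$-tuples,
\[
\limsup_{x\to\infty}\ \sup_\nu\rho(\nu)=\Bigl(\frac{\vartheta}{2}+o(1)\Bigr)\log k,
\]
where $\nu$ ranges over all sieve weights of level $x^\vartheta$.
\end{theorem}

The lower bound is due to Maynard \cite{maynard}; the upper bound is new. It shows that $\rho(\nu)>m$ forces $k\ge\exp((2/\vartheta-o(1))m)$. This is a statement about the method, and says nothing about the true size of $H_m$. We also stress that we do not improve any of the unconditional bounds.

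The proof of Theorem~\ref{barrier} divides the primes into about $\log k$ ranges. In each range we determine how much of the level a weight must spend in order to leave an unusually large number of the $n+h_i$ unsifted. We then show that these expenses add up.

\subsection{Organization of the paper}

Section~\ref{dist-sec} recalls the two distribution hypotheses. Section~\ref{outline-sec} states the results that we quote and our two key propositions, and deduces Theorem~\ref{main}. The first of these propositions, on the enlarged simplex, is proved in Section~\ref{sieve-sec}. Section~\ref{reduction-sec} reduces Theorem~\ref{barrier} to the second, which concerns polynomials in independent random bits and is proved in Section~\ref{asym-sec}. Section~\ref{remarks-sec} lists some questions that remain.

\subsection{Notation}

An object is \emph{fixed} if it does not depend on the large parameter $x$. The letter $p$ denotes a prime, $\one_E$ is the indicator of $E$, and $\gamma$ is Euler's constant. We write $\mu,\phi,\tau,\Lambda$ for the M\"obius, Euler, divisor and von Mangoldt functions. We put $\theta(n)=\log n$ if $n$ is prime and $\theta(n)=0$ otherwise.

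For $t\in[0,\infty)^k$ we write $|t|=t_1+\dots+t_k$, and $t_{-i}$ is $t$ with its $i$th coordinate deleted. In Section~\ref{asym-sec}, $|y|$ is the Euclidean norm. Results from \cite{pm} are numbered as in the arXiv version.

\section{Distribution estimates}\label{dist-sec}

For a finitely supported arithmetic function $f$ and $(a,q)=1$, let
\[
\Delta(f;a\ (q)):=\sum_{n\equiv a\ (q)}f(n)-\frac1{\phi(q)}\sum_{(n,q)=1}f(n).
\]
Both hypotheses assert that, for certain $f$, all $Q\le x^{\vartheta+o(1)}$ and every fixed $A$,
\begin{equation}\label{dist}
\sum_{q\le Q}\ \max_{(a,q)=1}|\Delta(f;a\ (q))|\ll x\log^{-A}x .
\end{equation}

\begin{claim}[{$\EH[\vartheta]$}]
The bound \eqref{dist} holds for $f=\Lambda\one_{[x,2x]}$.
\end{claim}

\begin{claim}[{$\GEH[\vartheta]$}]
The bound \eqref{dist} holds for every Dirichlet convolution $f=\alpha\star\beta$ of the following kind. The real sequences $\alpha$ and $\beta$ are supported on $[N,2N]$ and $[M,2M]$, where $MN\asymp x$ and $M,N\ge x^\eta$ for some fixed $\eta>0$. Both are $O(\tau(n)^{O(1)}\log^{O(1)}x)$. Finally,
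\[
\Delta(\beta\one_{(\cdot,r)=1};a\ (q))\ll\tau(qr)^{O(1)}M\log^{-A}x
\]
for all $q,r\ge1$, all $a$ coprime to $q$, and every fixed $A$.
\end{claim}

By \cite[Proposition 2.7]{pm}, $\GEH[\vartheta]$ implies $\EH[\vartheta]$.

\section{Outline of the key ingredients}\label{outline-sec}

Let $\DHL[k,j]$ be the statement that every admissible $k$-tuple has infinitely many translates containing at least $j$ primes. Then $\DHL[k,m+1]$ implies $H_m\le H(k)$.

In the next two statements $k\ge2$ is fixed, $(h_1,\dots,h_k)$ is a fixed admissible tuple, and $b$ is an integer with $(b+h_i,W)=1$ for all $i$. The symbol $\sum^*$ denotes a sum over $n\in[x,2x]$ with $n\equiv b\ (W)$.

\begin{lemma}[Criterion for $\DHL$, {\cite[Lemma 3.4]{pm}}]\label{crit}
Suppose that for each such tuple and each $b$ there are a function $\nu\ge0$ and fixed numbers $\alpha>0$ and $\beta_1,\dots,\beta_k\ge0$ such that $\beta_1+\dots+\beta_k>m\alpha$ and
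\[
{\sum}^*\nu(n)\le(\alpha+o(1))B^{-k}\frac xW,\qquad
{\sum}^*\nu(n)\theta(n+h_i)\ge(\beta_i-o(1))B^{1-k}\frac x{\phi(W)}
\]
for all $i$. Then $\DHL[k,m+1]$ holds.
\end{lemma}

For a smooth compactly supported $f\colon[0,\infty)\to\R$, let $S(f)$ be the supremum of its support, and let
\[
\lambda_f(n):=\sum_{d\mid n}\mu(d)f\Bigl(\frac{\log d}{\log x}\Bigr).
\]

\begin{theorem}[Sieve asymptotics, {\cite[Theorems 3.5(i), 3.6(ii)]{pm}}]\label{asymptotics}
Fix $0<\vartheta<1$, an index $i_0$, and smooth compactly supported functions $f_j,g_j\colon[0,\infty)\to\R$ with
\begin{equation}\label{support}
\sum_{j\ne i_0}\bigl(S(f_j)+S(g_j)\bigr)<\vartheta .
\end{equation}
Put $c_j:=\int_0^1f_j'g_j'$.
\begin{itemize}
\item[(i)] If $\EH[\vartheta]$ holds, then
\[
{\sum}^*\theta(n+h_{i_0})\prod_{j\ne i_0}\lambda_{f_j}(n+h_j)\lambda_{g_j}(n+h_j)=\Bigl(\prod_{j\ne i_0}c_j+o(1)\Bigr)B^{1-k}\frac x{\phi(W)} .
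\]
\item[(ii)] If $\GEH[\vartheta]$ holds, then
\[
{\sum}^*\prod_{j=1}^k\lambda_{f_j}(n+h_j)\lambda_{g_j}(n+h_j)=\Bigl(\prod_{j=1}^kc_j+o(1)\Bigr)B^{-k}\frac xW .
\]
\end{itemize}
\end{theorem}

For a compactly supported $F\in L^2([0,\infty)^k)$ and $a>0$, put
\[
I(F):=\int F^2,\qquad J_{i,a}(F):=\int_{|t_{-i}|\le a}\Bigl(\int_0^\infty F(t)\,dt_i\Bigr)^2dt_{-i}.
\]
Let $M_{k,\eps}$ be the supremum of $\sum_iJ_{i,1-\eps}(F)/I(F)$ over non-zero $F$ supported on $|t|\le1+\eps$. Our first key proposition is \cite[Theorem 3.12(ii)]{pm} without its hypothesis $\eps<1/(k-1)$.

\begin{theorem}[Sieving on an arbitrarily enlarged simplex]\label{enlarged}
Fix integers $k\ge2$ and $m\ge1$, and real numbers $0<\eps<1$ and $0<\vartheta<1$. If $\GEH[\vartheta]$ holds and $M_{k,\eps}>2m/\vartheta$, then $\DHL[k,m+1]$ holds.
\end{theorem}

Theorem~\ref{main} follows from this and Table~\ref{tab}, on taking $\vartheta$ close enough to $1$. For part (i) one may take $\vartheta=0.999$.

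\begin{table}[ht]
\centering
\caption{Published inputs. The first row is from \cite[Theorems 3.3 and 3.13]{pm}. The other rows are the certified values in \cite[\S4]{lew}.}\label{tab}
\medskip
\begin{tabular}{rrrrr}
\toprule
$m$&$k$&$\eps$&lower bound for $M_{k,\eps}$&upper bound for $H(k)$\\
\midrule
$2$&$50$&$1/25$&$4.0043$&$246$\\
$4$&$3\,438$&$0.004$&$8.00017902$&$31\,140$\\
$6$&$197\,454$&$10^{-4}$&$12.00000472$&$2\,560\,022$\\
$8$&$10\,995\,550$&$10^{-5}$&$16.00000823$&$193\,672\,056$\\
$10$&$607\,150\,000$&$10^{-5}$&$20.00002452$&$13\,659\,045\,840$\\
\bottomrule
\end{tabular}
\end{table}

We turn to the discrete model behind Theorem~\ref{barrier}. Let $\delta$ be the reciprocal of a sufficiently large integer, and put
\[
s:=\delta^{-3},\qquad \Gamma:=e^{\delta s}=e^{\delta^{-2}},\qquad L:=\log k,\qquad R:=\lceil L/\log\Gamma\rceil,\qquad J:=Rs .
\]
Consider a $k\times J$ array of independent random bits $X_{i,l}\in\{0,1\}$ with $\P(X_{i,l}=1)=e^{-\delta}$. One should think of $X_{i,l}=1$ as saying that $n+h_i$ has no prime factor in the $l$th range of primes. A bit in column $l$ has \emph{cost} $e^{\delta(l-J)}$. A product of distinct bits is an \emph{allowed monomial} if there is a row, called its \emph{free row}, such that its bits outside that row have total cost at most $(1+3\delta)\vartheta$.

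\begin{proposition}[The discrete problem]\label{discrete}
Let $0<\vartheta\le1$, and let $k$ be sufficiently large in terms of $\delta$ and $\vartheta$. Let $K$ be the number of rows consisting entirely of ones. If $\nu$ is a linear combination of allowed monomials and $\nu\ge0$ everywhere, then
\[
\E(\nu K)\le\Bigl(\frac{e^{-\gamma}}2+O(\delta)\Bigr)\vartheta L\cdot\E\nu ,
\]
with an absolute implied constant.
\end{proposition}

\section{Sieving on the enlarged simplex}\label{sieve-sec}

We now prove Theorem~\ref{enlarged}. A footnote in \cite[\S9]{pm} notes that an optimal $F$ should vanish on the part of the simplex which none of the $J_{i,1-\eps}$ can see. The point of our proof is that, once this part is deleted, condition \eqref{support} always holds for a suitable $i_0$.

Choose a fixed $\vartheta'<\vartheta$ with $M_{k,\eps}>2m/\vartheta'$, and put
\[
a_-:=\frac{(1-\eps)\vartheta'}2,\qquad a_+:=\frac{(1+\eps)\vartheta'}2,
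\]
so that $a_-+a_+=\vartheta'$. Rescaling by $\vartheta'/2$ gives a function $F$ supported on $|t|\le a_+$ with $\sum_iJ_{i,a_-}(F)>mI(F)$. Let
\[
\Omega:=\{t\in[0,\infty)^k:\ |t|\le a_+,\text{ and }|t_{-i}|\le a_-\text{ for some }i\}.
\]
Replacing $F$ by $F\one_\Omega$ changes none of the $J_{i,a_-}(F)$ and does not increase $I(F)$. So we may assume that $F$ is supported on $\Omega$.

Put $G_i(t_{-i}):=\one_{|t_{-i}|\le a_-}\int_0^\infty F(t)\,dt_i$, and define
\begin{equation}\label{alphabeta}
\alpha:=\int F^2,\qquad \beta_i:=2\int F(t)G_i(t_{-i})\,dt-\int G_i^2 .
\end{equation}
Then $\beta_i=J_{i,a_-}(F)$, so that
\begin{equation}\label{key}
\beta_1+\dots+\beta_k>m\alpha>0 .
\end{equation}

Fix $\kappa>0$ with $\vartheta'+2k\kappa<\vartheta$, and divide $[0,\infty)^k$ and $[0,\infty)^{k-1}$ into cubes of side $\kappa$. On each cube, the products $\prod_ju_j(t_j)$ of smooth functions supported inside the corresponding sides span a dense subspace of $L^2$. The quantities \eqref{alphabeta} are continuous in $F$ and the $G_i$, for the $L^2$ norm on a bounded region. We may therefore replace $F$ and the $G_i$ by finite sums of such products while keeping \eqref{key}. For $F$ we use only cubes that meet $\Omega$, and for $G_i$ only cubes that meet $\{|t_{-i}|\le a_-\}$.

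To a product $\prod_ju_j(t_j)$ we attach the divisor sum $\prod_j\lambda_{f_j}(n+h_j)$, where $f_j(t):=\int_t^\infty u_j$. If $t$ is any point of the cube carrying this product, then
\begin{equation}\label{S-bound}
S(f_j)\le t_j+\kappa,\qquad f_j'=-u_j,\qquad f_j(0)=\int u_j .
\end{equation}
In particular $S(f_j)<1$. Let $D(n)$ be the sum of the divisor sums attached to the terms of $F$, and let $D_i(n)$ be the corresponding sum for $G_i$. We take $\nu:=D^2$.

Consider two terms of $F$, with cubes containing points $t,t'\in\Omega$. Choose $i_0$ with $|t_{-i_0}|\le a_-$. By \eqref{S-bound}, the left side of \eqref{support} for this pair of terms is at most
\[
|t_{-i_0}|+|t'|+2k\kappa\le a_-+a_++2k\kappa<\vartheta .
\]
Thus Theorem~\ref{asymptotics}(ii) applies to every pair of terms, and
\[
{\sum}^*\nu(n)=(\alpha+o(1))B^{-k}\frac xW .
\]

For the sums over primes we argue as in \cite[\S5.3]{pm}, using the inequality $\nu\ge2DD_i-D_i^2$. If $n+h_i$ is prime, then each factor $\lambda_{f_i}(n+h_i)$ in $D(n)$ equals $f_i(0)=\int u_i$. Every term of $DD_i$ and of $D_i^2$ satisfies \eqref{support} with $i_0=i$, again because $a_-+a_++2k\kappa<\vartheta$. Theorem~\ref{asymptotics}(i) gives
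\[
{\sum}^*\nu(n)\theta(n+h_i)\ge(\beta_i-o(1))B^{1-k}\frac x{\phi(W)} .
\]
The left side is non-negative, so we may replace $\beta_i$ by $\max(\beta_i,0)$. Theorem~\ref{enlarged} now follows from \eqref{key} and Lemma~\ref{crit}. \qed

\section{Reduction to a discrete problem}\label{reduction-sec}

In this section we deduce Theorem~\ref{barrier} from Proposition~\ref{discrete}.

For the lower bound, take the weights of \cite[\S5.1]{pm}, with all divisors restricted to be coprime to $W$. These are sieve weights of level $x^\vartheta$. By \cite[Lemma 4.1]{pm}, the limit of $\rho(\nu)$ can be made arbitrarily close to $\frac\vartheta2M_{k,0}$. By \cite[Theorem 3.9]{pm}, $M_{k,0}\ge\log k-O(1)$.

For the upper bound, fix $\delta$ and a large $k$, and let $x\to\infty$. Let $\nu$ be a sieve weight of level $x^\vartheta$, and let $n$ be uniformly distributed modulo $P$. Let $U_i$ be the event $(n+h_i,P)=1$, and let $K'$ be the number of $i$ for which $U_i$ occurs. The $h_i$ are distinct modulo each $p>w$, so
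\[
\rho(\nu)=\frac1B\sum_{i=1}^k\frac{\E(\nu\mid U_i)}{\E\nu}.
\]
By Mertens' theorem, $\P(U_i)=(e^{-\gamma}+o(1))/B$. Hence
\begin{equation}\label{rho-K}
\rho(\nu)=(e^\gamma+o(1))\frac{\E(\nu K')}{\E\nu}.
\end{equation}
Also, $\nu$ is a linear combination of the at most $x^4$ additive characters of order at most $x^2$. Since $\nu\ge0$, each Fourier coefficient is at most $\E\nu$ in absolute value. Therefore
\begin{equation}\label{crude}
\nu\le x^4\,\E\nu .
\end{equation}

The events $p\mid n+h_i$ for different $i$ are not independent. To separate them, give each $p\mid P$ a uniformly random label in $\{1,\dots,k\}$ and a bit $\xi_p$ with $\P(\xi_p=1)=k/p$, all independently. Declare that $p\mid n+h_i$ when $p$ has label $i$ and $\xi_p=1$. This gives the correct joint distribution for all the divisibility events.

Put $\delta':=\delta(1+1/J)$ and $v_l:=e^{\delta'(l-J)}$. Let $\mathcal P_{i,l}$ be the set of primes in $(x^{v_{l-1}},x^{v_l}]$ with label $i$. Call the labelling \emph{good} if
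\[
\sum_{p\in\mathcal P_{i,l}}\frac kp\ge\delta\qquad(1\le i\le k,\ 1\le l\le J).
\]
Each of these sums has mean $\delta'+o(1)$. By Hoeffding's inequality, the labelling is bad with probability at most $\exp(-x^\eta)$ for some fixed $\eta>0$. By \eqref{crude}, the bad labellings contribute $o(\E\nu)$ to $\E(\nu K')$.

Now condition on a good labelling. Let $Y_{i,l}$ be the indicator of the event that $\xi_p=0$ for all $p\in\mathcal P_{i,l}$. These bits are independent, and $\P(Y_{i,l}=1)\le e^{-\delta}$. Using further independent coins, change some zeros to ones so as to obtain independent bits $X_{i,l}\ge Y_{i,l}$ with $\P(X_{i,l}=1)=e^{-\delta}$. Then $K'\le K$.

Let $\tilde\nu\ge0$ be the conditional expectation of $\nu$ given the array $X$. A term $\prod_i\one_{d_i\mid n+h_i}$ vanishes unless every prime factor of each $d_i$ has label $i$. In that case it equals $\prod_{p\mid d_1\cdots d_k}\xi_p$. Its conditional expectation then depends only on those $X_{i,l}$ for which $d_i$ has a prime factor $p\in\mathcal P_{i,l}$. Such a bit has cost
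\[
e^{\delta(l-J)}\le e^{2\delta}v_{l-1}\le(1+3\delta)\frac{\log p}{\log x}.
\]
By \eqref{level}, $\tilde\nu$ is a linear combination of allowed monomials.

Apply Proposition~\ref{discrete} to $\tilde\nu$, and average over the labellings. With \eqref{rho-K} this gives
\[
\rho(\nu)\le\bigl(\tfrac12+O(\delta)\bigr)\vartheta\log k+o(1),
\]
uniformly in $\nu$. Since $\delta$ can be taken arbitrarily small, Theorem~\ref{barrier} follows. \qed

\section{Asymptotic analysis}\label{asym-sec}

We now prove Proposition~\ref{discrete}. Constants in $O(\cdot)$ are absolute, while those in $O_\delta(\cdot)$ and $\ll_\delta$ may depend on $\delta$.

Several of the tools are classical. Polynomial models for sieves of large dimension go back to Selberg \cite{selberg}; see also Brady \cite{brady}. We use symmetrization as in Minsky and Papert \cite{mp}, and the duality between polynomials and distributions with limited independence (see for instance \cite{bgp}). We also use the principle that a weighted polynomial is negligible outside a definite region \cite{ms}, and we prove the version that we need.

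We quote one consequence of hypercontractivity \cite[\S10.2]{od}. If $f$ is a polynomial of degree at most $d$ in independent bits of mean $e^{-\delta}$, then $(\E f^2)^{1/2}\le e^{O_\delta(d)}\E|f|$. By the Cauchy--Schwarz inequality, every event $E$ then satisfies
\begin{equation}\label{hyper}
\E(|f|\one_E)\le e^{O_\delta(d)}\,\P(E)^{1/2}\,\E|f| .
\end{equation}

\subsection{A single block}

In this subsection we work with an $N\times s$ array of independent bits of mean $e^{-\delta}$, with rows $\omega_1,\dots,\omega_N$. Let $Z$ be the number of rows consisting entirely of ones, so that $\E Z=N/\Gamma$.

For $S\subset\{1,\dots,s\}$ and $\omega\in\{0,1\}^s$, put
\[
\chi_S(\omega):=\prod_{j\in S}\frac{\omega(j)-e^{-\delta}}{\sqrt{e^{-\delta}(1-e^{-\delta})}},\qquad
c(S):=\min\Bigl(\delta\Gamma,\ \sum_{j\in S}e^{\delta j}\Bigr).
\]
The $\chi_S$ form an orthonormal basis for the functions of one row. The function $c$ is monotone and subadditive, and $c(S)\ge|S|$ because $\delta\Gamma\ge s$. The cap $\delta\Gamma$ makes an arbitrary function of one row fairly cheap, which will matter when we combine different blocks.

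Let $V_d$ be the span of the products $\prod_i\chi_{S_i}(\omega_i)$ with $\sum_ic(S_i)\le d$. For any such sets $S_i$, the space $V_d$ contains every function of the bits $\omega_i(j)$ with $j\in S_i$. Its elements have degree at most $d$. Finally, put
\[
\sigma^2:=\sum_{S\ne\emptyset}\frac{(e^\delta-1)^{|S|}}{c(S)}.
\]

\begin{lemma}\label{sigma}
We have $\sigma^2\le(e^{-\gamma}+O(\delta))\log\Gamma$.
\end{lemma}

\begin{proof}
Since $\sum_S(e^\delta-1)^{|S|}=\Gamma$, the sets with $c(S)=\delta\Gamma$ contribute at most $1/\delta=\delta\log\Gamma$. The other sets contribute at most $\int_0^\infty(\Pi(v)-1)\,dv$, where
\[
\Pi(v):=\prod_{j=1}^s\bigl(1+(e^\delta-1)z_j\bigr),\qquad z_j:=\exp(-ve^{\delta j}).
\]
Applying $e^u\le1+u+u^2$ for $|u|\le1$ to $\delta$ times a centred Bernoulli variable gives
\[
\log\bigl(1+(e^\delta-1)z\bigr)\le\delta z+\delta^2z(1-z)\qquad(0\le z\le1).
\]
By monotonicity, $\delta\sum_jz_j\le E_1(v):=\int_1^\infty e^{-vt}\,dt/t$. Also $\delta\sum_jz_j(1-z_j)=O(1)$, because $z_j(1-z_j)\le\min(ve^{\delta j},v^{-1}e^{-\delta j})$. Hence
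\[
\log\Pi(v)\le\min\bigl(\log\Gamma,\ E_1(v)+O(\delta),\ 2E_1(v)\bigr).
\]
The first and third bounds show that the ranges $v\le1/\Gamma$ and $v\ge1$ contribute $O(1)$. For $v\le1$ we have $E_1(v)=-\gamma-\log v+O(v)$. So the range $1/\Gamma\le v\le1$ contributes at most $(e^{-\gamma}+O(\delta))\log\Gamma+O(1)$.
\end{proof}

The next lemma is the source of the constant $\frac12$ in Theorem~\ref{barrier}.

\begin{lemma}[Tail bound]\label{tail}
There is a constant $c_0=c_0(\delta)\in(0,1)$ with the following property. Let $N\ge2$ and $c_0^{-1}\log N\le d\le c_0N$, and let $E$ be the event
\[
\Gamma Z-N\ge(1+\delta)\sigma\sqrt{2dN}.
\]
If $f\in V_d$ is invariant under permutations of the rows, then $\E(|f|\one_E)\le e^{-c_0d}\,\E|f|$.
\end{lemma}

\begin{proof}
By taking $c_0$ small we may assume that $d$ is large in terms of $\delta$. For $S\ne\emptyset$ put
\[
y_S:=N^{-1/2}\sum_{i=1}^N\chi_S(\omega_i),\qquad Q(y):=\sum_{S\ne\emptyset}c(S)y_S^2\ge|y|^2 .
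\]
Since $e^\delta\omega(j)=1+\sqrt{e^\delta-1}\,\chi_{\{j\}}(\omega)$, the Cauchy--Schwarz inequality gives
\[
\Gamma Z-N=\sqrt N\sum_{S\ne\emptyset}(e^\delta-1)^{|S|/2}y_S\le\sigma\sqrt{NQ(y)}.
\]
So on the event $E$ the vector $y$ lies in
\[
\mathcal O:=\{y\in\R^{2^s-1}:\ Q(y)\ge2(1+\delta)^2d\}.
\]

\emph{Step 1: passing to a polynomial in $y$.}
By symmetry, $f$ is a linear combination of sums
\[
\sum_{i_1,\dots,i_u\text{ distinct}}\chi_{S_1}(\omega_{i_1})\cdots\chi_{S_u}(\omega_{i_u})
\qquad\text{with}\qquad c(S_1)+\dots+c(S_u)\le d .
\]
Remove the distinctness condition by inclusion--exclusion. On a single row, $\chi_S\chi_{S'}$ is a linear combination of the $\chi_T$ with $T\subset S\cup S'$, and these satisfy $c(T)\le c(S)+c(S')$. It follows that $f=q(y)$ for a polynomial $q$ whose monomials $\prod_Sy_S^{n_S}$ all satisfy
\begin{equation}\label{weighted}
\sum_Sn_Sc(S)\le d .
\end{equation}

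\emph{Step 2: Hermite expansion.}
Put $F(y):=q(y)e^{-|y|^2/2}$ for all real vectors $y$. Norms of $F$ are taken with respect to Lebesgue measure. Let $\psi_n$ be the orthonormal Hermite functions on $\R$. Then $F$ lies in the span of the products $\prod_S\psi_{n_S}(y_S)$ subject to \eqref{weighted}. Mehler's formula states that, for $u>0$,
\[
\sum_{n\ge0}e^{-un}\psi_n(z)^2=\frac{\exp(-z^2\tanh(u/2))}{\sqrt{\pi(1-e^{-2u})}} .
\]
Choose $\beta=\beta(\delta)>0$ so small that $\tanh(\beta c(S)/2)\ge\beta c(S)/(2+2\delta)$ for all $S$. Apply the Cauchy--Schwarz inequality to the Hermite expansion of $F$, and majorize the indicator of \eqref{weighted} by $\exp(\beta d-\beta\sum_Sn_Sc(S))$. This gives
\begin{equation}\label{mehler}
|F(y)|^2\ll_\delta\|F\|_2^2\,\exp\Bigl(\beta d-\frac{\beta Q(y)}{2+2\delta}\Bigr).
\end{equation}
On $\mathcal O$ the exponential is at most $e^{-\beta\delta d}$, and its integral over $\mathcal O$ is at most $d^{O_\delta(1)}e^{-\beta\delta d}$. So at least half of $\|F\|_2^2$ comes from the complement of $\mathcal O$, and $\|F\|_2\le d^{O_\delta(1)}\|F\|_\infty$. Inserting this in \eqref{mehler}, we find that
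\begin{equation}\label{outside}
|F(y)|\le e^{-\beta\delta d/3}\|F\|_\infty\qquad(y\in\mathcal O).
\end{equation}
In particular $|F|$ attains its maximum at a point $y^*$ with $|y^*|\le2\sqrt d$.

The unitary Fourier transform $\hat F$ lies in the same span as $F$, so it also satisfies \eqref{mehler}. Hence $\int_{|\xi|\ge2\sqrt d}|\xi||\hat F(\xi)|\,d\xi\ll_\delta\|F\|_\infty$. Split $F$ by a smooth frequency cutoff which equals $1$ for $|\xi|\le2\sqrt d$ and vanishes for $|\xi|\ge3\sqrt d$. The low-frequency part is the convolution of $F$ with a kernel whose gradient has $L^1$ norm $O_\delta(\sqrt d)$. Therefore
\begin{equation}\label{bernstein}
\|\nabla F\|_\infty\ll_\delta\sqrt d\,\|F\|_\infty .
\end{equation}

\emph{Step 3: returning to the array.}
For $\omega\in\{0,1\}^s$, let $\mu_\omega$ be the probability that a row equals $\omega$, and let $N_\omega$ be the number of such rows. The map $(N_\omega)\mapsto y$ is an affine bijection from the hyperplane $\sum_\omega N_\omega=N$ onto $\R^{2^s-1}$, and
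\[
|y|^2=\sum_\omega\frac{(N_\omega-N\mu_\omega)^2}{N\mu_\omega}.
\]
There are at most $N^{O_\delta(1)}$ attainable values of $y$. By Stirling's formula and Taylor's theorem, each has probability
\begin{equation}\label{stirling}
\exp\Bigl(-\tfrac12|y|^2+O_\delta\bigl(|y|^3N^{-1/2}+\log N\bigr)\Bigr).
\end{equation}
If $c_0$ is small, the real numbers $N_\omega$ corresponding to $y^*$ are positive. Rounding them gives an attainable point within $O_\delta(N^{-1/2})$ of $y^*$. By \eqref{bernstein}, $|F|\ge\frac12\|F\|_\infty$ at this point. Then \eqref{stirling} gives
\[
\E|f|\ge e^{-O_\delta(\sqrt{c_0}\,d)}\|F\|_\infty .
\]
By \eqref{hyper} and Hoeffding's inequality, there is a constant $A=A(\delta)$ such that the event $|y|>A\sqrt d$ contributes at most $e^{-d}\,\E|f|$ to $\E|f|$. By \eqref{outside} and \eqref{stirling}, the points of $\mathcal O$ with $|y|\le A\sqrt d$ contribute at most
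\[
e^{-\beta\delta d/3+O_\delta(\sqrt{c_0}\,d)}\|F\|_\infty .
\]
The lemma follows on taking $c_0$ small enough.
\end{proof}

We will use the dual form of this lemma.

\begin{corollary}[Test functions]\label{test}
Let $N$ and $d$ be as in Lemma~\ref{tail}, and let $N'$ be an integer with
\[
\Gamma N'-N\ge(1+\delta)\sigma\sqrt{2dN}.
\]
Then there is a symmetric function $\Psi(\omega_1,\dots,\omega_N)$ with $\E(\Psi f)=0$ for all $f\in V_d$, such that
\[
\Psi=1\ \text{ if }Z=N',\qquad \Psi=0\ \text{ if }Z>N',\qquad |\Psi|\le2e^{-c_0d}\le1\ \text{ if }Z<N'.
\]
\end{corollary}

\begin{proof}
We have $e^{-c_0d}\le1/N\le\frac12$. So for symmetric $f\in V_d$, Lemma~\ref{tail} gives
\[
|\E(f\one_{Z=N'})|\le\E(|f|\one_{Z\ge N'})\le2e^{-c_0d}\,\E(|f|\one_{Z<N'}).
\]
By the Hahn--Banach theorem there is a function $g$, supported on $Z<N'$ and bounded by $2e^{-c_0d}$, with $\E(fg)=-\E(f\one_{Z=N'})$ for all such $f$. After averaging over permutations, we may assume that $g$ is symmetric. Then $\Psi:=\one_{Z=N'}+g$ is symmetric and orthogonal to the symmetric elements of $V_d$. It is therefore orthogonal to all of $V_d$.
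\end{proof}

\subsection{Adding the costs of different blocks}

We return to the $k\times J$ array, and normalize so that $\E\nu=1$. Divide the columns into $R$ consecutive blocks of length $s$, and put $T_r:=\Gamma^{r-R}$. The $j$th column of block $r$ has cost $T_{r-1}e^{\delta j}$. Let $A_r$ be the set of rows whose bits in the first $r$ blocks are all ones, and put
\[
u_r:=\sqrt{T_r|A_r|}\qquad(0\le r\le R).
\]
Then
\begin{equation}\label{u-basic}
u_0\le1,\qquad u_r\le\sqrt\Gamma\,u_{r-1},\qquad u_R^2=K .
\end{equation}
Let $R_*$ be the largest $r$ with $T_r\le L^{-5}$. Define $U>0$ by
\[
U^2:=\Bigl(\frac{e^{-\gamma}}2+C_0\delta\Bigr)\vartheta L,
\]
where $C_0$ is a large absolute constant.

\begin{lemma}\label{trajectory}
There is a constant $c_1=c_1(\delta)>0$ such that the following holds for large $k$. Let $k=N_0\ge N_1\ge\dots\ge N_{R_*}$ be integers with $T_{R_*}N_{R_*}\ge U^2$. Let $\mathcal T$ be the event that $|A_r|=N_r$ for all $r\le R_*$. Then $\E(\nu\one_{\mathcal T})\le e^{-c_1L^3}$.
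\end{lemma}

\begin{proof}
We construct a function $\Phi$ with $|\Phi-\one_{\mathcal T}|\le e^{-c_1L^3}$ which is orthogonal to every allowed monomial. Since $\nu\ge0$ and $\E\nu=1$, this proves the lemma.

\emph{Step 1: assigning a cost to each block.}
Put $a_r:=\sqrt{T_rN_r}$ and $\Delta_r:=a_r-a_{r-1}$. Call a block $r\le R_*$ \emph{active} if $a_{r-1}^2\ge2/c_0$ and $\Delta_r\ge1/L$. We have $a_0\le1$ and $a_r\le\sqrt\Gamma a_{r-1}$. Telescoping from the last index at which $a_r^2<2/c_0$, and using $R\le L$, we get
\[
\sum_{r\text{ active}}\Delta_r\ge U-O_\delta(1).
\]
For active $r$, put
\[
\tau_r:=\min\Bigl(2,\ \frac{2\Delta_r^2}{(1+\delta)^2\sigma^2}\Bigr),\qquad d_r:=\frac{\tau_r}{T_{r-1}} .
\]
Lemma~\ref{sigma} gives $\sigma^2R\le(e^{-\gamma}+O(\delta))L$ for large $k$. By the Cauchy--Schwarz inequality, if $C_0$ is large enough then
\begin{equation}\label{total}
\sum_{r\text{ active}}\tau_r\ge\min\Bigl(2,\ \frac{2(U-O_\delta(1))^2}{(1+\delta)^2\sigma^2R}\Bigr)\ge(1+7\delta)\vartheta .
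\end{equation}

\emph{Step 2: constructing $\Phi$.}
Let $r$ be active. Then $d_r\gg_\delta L^{-2}L^5=L^3$, so $d_r\ge c_0^{-1}\log N_{r-1}$. Also $d_r\le2/T_{r-1}\le c_0N_{r-1}$. Finally,
\[
\Gamma N_r-N_{r-1}=\frac{a_r^2-a_{r-1}^2}{T_{r-1}}\ge\frac{2a_{r-1}\Delta_r}{T_{r-1}}\ge(1+\delta)\sigma\sqrt{2d_rN_{r-1}} .
\]
So Corollary~\ref{test} applies with $(N,N',d)=(N_{r-1},N_r,d_r)$, and supplies a function $\Psi_r$. For inactive $r\le R_*$, let $\Psi_r$ be the function $\one_{Z=N_r}$ of $N_{r-1}$ rows.

If $|A_{r-1}|>N_{r-1}$, put $\Phi_r:=0$. Otherwise, substitute into $\Psi_r$ the rows of block $r$ indexed by $A_{r-1}$, and average over the remaining $N_{r-1}-|A_{r-1}|$ arguments, taken to be new independent random rows. Call the result $\Phi_r$. Then $|\Phi_r|\le1$, and
\begin{equation}\label{hereditary}
\Phi_r=0\quad\text{unless}\quad|A_r|\le N_r .
\end{equation}
Put $\Phi:=\Phi_1\cdots\Phi_{R_*}$. On $\mathcal T$ every factor equals $1$. Off $\mathcal T$, consider the first $r$ with $|A_r|\ne N_r$. No averaging takes place in $\Phi_r$, so $\Phi_r=0$ if $r$ is inactive, and $|\Phi_r|\le2e^{-c_0d_r}$ if $r$ is active. Thus $|\Phi-\one_{\mathcal T}|\le e^{-c_1L^3}$ for a suitable $c_1$.

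\emph{Step 3: every allowed monomial spends too little on some block.}
Let $M$ be an allowed monomial with free row $i_0$. Write $M=M_1\cdots M_R$, where $M_r$ involves only block $r$. Let $I_r$ consist of $i_0$ and all the rows that occur in $M_{r+1}\cdots M_R$. Define
\[
\ell_r:=\delta T_r|I_r|+(\text{total cost of the bits of $M_r$ outside row $i_0$}).
\]
Suppose that a row $i\ne i_0$ last occurs in block $r'$. Then its bits in $M$ cost at least $T_{r'-1}$, while its contribution to $\sum_r\delta T_r|I_r|$ is at most $2\delta T_{r'-1}$. Hence
\[
\sum_{r\le R_*}\ell_r\le2\delta T_{R_*}+(1+2\delta)(1+3\delta)\vartheta<(1+7\delta)\vartheta .
\]
By \eqref{total}, some active block $r_1$ has $\ell_{r_1}\le\tau_{r_1}$.

\emph{Step 4: orthogonality.}
Let $\E_r$ denote conditional expectation given the first $r$ blocks, and put $\Phi_r:=1$ for $r>R_*$. We claim that for each $0\le r\le R_*$ there is a function $G_r$ on the subsets of $I_r$ such that
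\begin{equation}\label{induction}
\E_r\prod_{r'>r}\Phi_{r'}M_{r'}=G_r(A_r\cap I_r)\qquad\text{whenever }|A_r|\le N_r .
\end{equation}
For $r=R_*$ the left side is constant. Suppose that \eqref{induction} holds for some $r\ge1$, and that $|A_{r-1}|\le N_{r-1}$. By \eqref{hereditary},
\begin{equation}\label{step}
\E_{r-1}\prod_{r'\ge r}\Phi_{r'}M_{r'}=\E_{r-1}(\Phi_rg),\qquad g:=M_r\,G_r(A_r\cap I_r).
\end{equation}
As a function on block $r$, $g$ involves only the rows in $I_{r-1}$. It depends on the earlier blocks only through $A_{r-1}\cap I_{r-1}$. If we average $\Phi_r$ over the rows outside $I_{r-1}$, we obtain $\Psi_r$ evaluated at the rows in $A_{r-1}\cap I_{r-1}$, with all its other arguments averaged. So \eqref{step} depends only on $A_{r-1}\cap I_{r-1}$, and the claim follows by downward induction.

Now take $r=r_1$ in \eqref{step}. The function $g$ depends only on the bits of $M_r$ and on the rows in $I_r$. Since $c(S)\le\delta\Gamma=\delta T_r/T_{r-1}$ for every $S$, the sum of $c$ over the sets of bits involved is at most $\ell_r/T_{r-1}\le d_r$. After averaging over the rows outside $A_{r-1}$, we may therefore regard $g$ as an element of $V_{d_r}$ in the arguments of $\Psi_r$. By Corollary~\ref{test}, \eqref{step} vanishes. So we may take $G_{r_1-1}=0$, and then $G_r=0$ for all $r<r_1$ by \eqref{step}. The case $r=0$ of \eqref{induction} gives $\E(\Phi M)=0$.
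\end{proof}

There are at most $(k+1)^R=e^{O(L^2)}$ sequences $(N_r)$, and $u_{R_*}^2\le k$ always. So Lemma~\ref{trajectory} gives, for large $k$,
\begin{equation}\label{lower-blocks}
\E(\nu u_{R_*}^2)\le U^2+1 .
\end{equation}

\subsection{The last blocks}

Only $R-R_*=O(\log L)$ blocks remain, and a crude bound for each of them is enough. Write $z_+=\max(z,0)$. We claim that
\begin{equation}\label{top}
\E\bigl(\nu\,(u_r-u_{r-1})_+^2\bigr)\ll_\delta1\qquad(1\le r\le R).
\end{equation}

Fix the first $r-1$ blocks, and average $\nu$ over the blocks after the $r$th. The result is a polynomial $f\ge0$ in the bits of block $r$, of degree at most $d:=s+2/T_{r-1}$. If $A_{r-1}$ is empty then $u_r=u_{r-1}$. Otherwise put
\[
Y:=\frac{\Gamma|A_r|-|A_{r-1}|}{\sqrt{|A_{r-1}|}},
\qquad\text{so that}\qquad
u_r-u_{r-1}\le\frac{u_r^2-u_{r-1}^2}{2u_{r-1}}=\frac12\sqrt{T_{r-1}}\,Y .
\]
Hoeffding's inequality gives $\P(|Y|>v)\le2\exp(-2v^2/\Gamma^2)$. By \eqref{hyper},
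\[
\E(f\one_{|Y|>v})\le\min\bigl(1,\ e^{O_\delta(d)-v^2/\Gamma^2}\bigr)\,\E f .
\]
Integrating against $2v\,dv$ gives $\E(fY^2)\ll_\delta d\,\E f$. Since $T_{r-1}d\ll_\delta1$, averaging over the first $r-1$ blocks proves \eqref{top}.

By \eqref{u-basic}, \eqref{lower-blocks}, \eqref{top} and Minkowski's inequality for the probability measure with density $\nu$,
\[
\bigl(\E(\nu K)\bigr)^{1/2}\le(U^2+1)^{1/2}+O_\delta(\log L).
\]
Since $\log L=o(U)$ as $k\to\infty$, this proves Proposition~\ref{discrete}. \qed

\section{Additional remarks}\label{remarks-sec}

\begin{enumerate}
\item With the Bombieri--Vinogradov theorem, an inequality $M_{k,\eps}>4m$ gives $H_m\le H(k)$, by \cite[Theorem 3.12(i)]{pm}. Theorem~\ref{enlarged} shows that the same inequality gives $H_{2m}\le H(k)$ under the generalized Elliott--Halberstam conjecture. Any future numerical progress on $M_{k,\eps}$ therefore carries over.

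\item Apart from supplying $\EH[\vartheta]$, the generalized conjecture is used only to evaluate $\sum^*\nu(n)$. We have not been able to prove Theorem~\ref{main} from $\EH[\vartheta]$ alone.

\item Theorem~\ref{barrier} determines only the leading term. It leaves open whether a weight that is not a square can do better for a given small $k$, or can remove the factor $m$ from Theorem~\ref{pm-thm}(b). It also requires $\nu\ge0$ on all of $\Z$, so it does not cover weights whose positivity depends on the size of $n$.
\end{enumerate}

\end{document}
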